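\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bbK{{\mathbb K}}
\def\calE{{\mathcal E}}
\def\ft{{\mathfrak t}}
\def\fp{{\mathfrak p}}
\def\lie{{\mathfrak{lie}}}
\def\grt{{\mathfrak{grt}}}
\def\aB{{\mathit{aB}}}
\def\GT{{\mathit{GT}}}
\def\GRT{{\mathit{GRT}}}
\def\br#1{{\langle #1\rangle}}
\def\summary#1{\begin{quote}\small{\bf Section Summary. }#1\end{quote}}

\begin{document}

\title[Homomorphic Expansions of Annular Braids]{Homomorphic Expansions of
Annular Braids: From Braidors Back to Associators}
\author{Claude}
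\date{Autonomous unpublished manuscript}


\begin{abstract}
A homomorphic expansion for parenthesized braids is determined by one power
series, a Drinfel'd associator. A homomorphic expansion for braids in an
annulus is also determined by one power series, which Ens called a
``braidor''. Every associator gives a braidor. On the basis of computer
calculations Ens conjectured that this correspondence is a bijection, and that
the annular Grothendieck--Teichm\"uller groups are the usual ones. He also left
open whether braidors can be constructed degree by degree.

We prove all three statements over any field of characteristic zero. In fact we
find every group-like solution of the equation
\[ B^{0,1,2}B^{02,1,3}B^{0,2,3}=B^{01,2,3}B^{0,1,3}B^{03,1,2} \]
in horizontal chord diagrams, to finite or to infinite order, and with no
assumption on its linear term. The key point is that the linearized equation
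makes the error in the pentagon a symmetric function of five labels, while
reversing the order of these labels changes its sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hopes}
A braid group can be presented without parentheses. Yet the usual algebraic
construction of a universal finite type invariant of braids begins by
parenthesizing the strands, and the hard part is then to find a value for the
move that shifts a pair of parentheses. That value is a Drinfel'd
associator~\cite{Dr,BN}, and it must satisfy a pentagon equation and two hexagon
equations.

One may hope to get by with less. Place the strands in an annulus, and ask only
for compatibility with two operations: adding a strand next to the outer
boundary, and adding a strand next to the inner boundary. No parentheses are
needed. There is still just one unknown, the value $B$ of a crossing, and the
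main equation it must satisfy is the third Reidemeister move. Since we have asked
for less, there might be more solutions, and some of them might be simpler than
any associator. The purpose of this paper is to decide the matter. Up to one
explicit parameter in degree one, the two problems have the same solutions.

\subsection{History}
The annular problem was set up by Ens~\cite{En}, who named its solutions
``braidors''. He showed that every associator gives a braidor, proved that one of
the defining equations implies the others, and introduced annular versions
$\GT_a$ and $\GRT_a$ of the Grothendieck--Teichm\"uller groups. He made partial
progress towards showing that a braidor known to some finite degree can always be
continued. His computations in low degrees led him to conjecture that braidors
and associators are in bijection, and that the annular groups agree with the
usual ones. To our knowledge these questions have remained open.

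Several other works are close to ours. The main equation is a form of the
dynamical Yang--Baxter equation, and associators were used to solve equations of
this kind by Enriquez and Etingof~\cite{EE}. Furusho~\cite{Fu} proved that the
pentagon implies the hexagons. We borrow his strategy, which is to prove the
linear statement first and then lift it one degree at a time using Drinfel'd's
theorems. The five-fold symmetric form of the pentagon, on which our linear
statement depends, is taken from Ihara~\cite{Ih}. In the profinite world,
Harbater and Schneps~\cite{HS} and Minamide and Nakamura~\cite{MN} recover the
Grothendieck--Teichm\"uller group from automorphisms of a single mapping class
group or braid group. Their theorems are in the same spirit as our
Theorem~\ref{thm:GT}, though we do not use them.

\subsection{The Answer}
Table~\ref{tab:two} compares the two theories. Throughout, $\bbK$ is a field of
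characteristic $0$. The Lie algebra $\ft_{012}$ of horizontal chord diagrams on
strands $0,1,2$ and the superscript notation are recalled in
Section~\ref{subsec:chords}, and $\lambda$-associators are recalled in
Section~\ref{sec:associators}.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
 & Parenthesized braids & Annular braids \\ \hline
Strands that may be doubled & all of them & only the pole \\
Unknown & an associator $\Phi$ & a braidor $B$ \\
Equation on four strands & the pentagon & the braid equation \\
Symmetries & $\GT_1$, $\GRT_1$ & $\GT_a$, $\GRT_a$ \\ \hline
\end{tabular}
\medskip
\caption{The two theories.}\label{tab:two}
\end{table}

\begin{theorem}\label{thm:main}
An element $B\in\exp\ft_{012}$ satisfies the ``braid equation''
\begin{equation}\label{eq:braid}
  B^{0,1,2}B^{02,1,3}B^{0,2,3}=B^{01,2,3}B^{0,1,3}B^{03,1,2}
\end{equation}
if and only if there are $a,\lambda\in\bbK$ and a $\lambda$-associator $\Phi$
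such that
\begin{equation}\label{eq:answer}
  B=e^{at_{01}}\,\Phi^{0,1,2}\,e^{\lambda t_{12}/2}\,
  (\Phi^{0,2,1})^{-1}\,e^{-at_{02}}.
\end{equation}
The triple $(a,\lambda,\Phi)$ is determined by $B$. Furthermore, if
$B\in\exp\ft_{012}$ satisfies~\eqref{eq:braid} up to degree $M\geq1$, then it
agrees up to degree $M$ with an exact solution.
\end{theorem}

Braidors are the solutions with $a=0$ and $\lambda=1$. The statements conjectured
or left open by Ens are deduced as Corollary~\ref{cor:bijection},
Corollary~\ref{cor:extend} and Theorem~\ref{thm:GT}.

\subsection{Plans}
Section~\ref{sec:annular} explains where equation~\eqref{eq:braid} comes from.
Section~\ref{sec:associators} recalls associators and turns them into solutions.
Section~\ref{sec:linear} solves the linearized equation, and contains the new
idea. Section~\ref{sec:proof} proves the main theorem and its consequences. Some
odds and ends and a glossary of notation follow.

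\section{Annular Braids}\label{sec:annular}

\summary{We recall annular braids in~\ref{subsec:braids} and their chord diagrams
in~\ref{subsec:chords}. In~\ref{subsec:expansions} we translate the search for a
homomorphic expansion into equations, following Ens. In~\ref{subsec:degreeone} we
dispose of degree one.}

\subsection{The Groups and Their Operations}\label{subsec:braids}
Consider braids on strands $0,1,\dots,n$, and let $\sigma_i$ be the positive
crossing of the strands in positions $i$ and $i+1$. The ``annular braid group''
$\aB_n$ consists of the braids in which strand $0$, ``the pole'', ends in
position $0$. The pole stands for the hole in the annulus. The group $\aB_n$ is
generated by $\tau=\sigma_0^2$ and $\sigma_1,\dots,\sigma_{n-1}$, subject to the
usual braid relations among the $\sigma_i$'s and to
\[ \tau\sigma_1\tau\sigma_1=\sigma_1\tau\sigma_1\tau,\qquad
   \tau\sigma_i=\sigma_i\tau\quad(i\geq2); \]
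see~\cite{KP}. It maps onto the symmetric group $S_n$, and the kernel is the pure
braid group on $n+1$ strands.

There are two homomorphisms $\iota,d\colon\aB_n\to\aB_{n+1}$. The first adds a
straight strand on the far right, and the second doubles the pole:
\[ \iota(\tau)=\tau,\quad\iota(\sigma_i)=\sigma_i,\qquad\qquad
   d(\tau)=\sigma_1\tau\sigma_1,\quad d(\sigma_i)=\sigma_{i+1}. \]
We usually omit $\iota$ from the notation.

\subsection{Chord Diagrams}\label{subsec:chords}
For a finite set $I$, let $\ft_I$ be the degree-completed Lie algebra over $\bbK$
with degree one generators $t_{ij}=t_{ji}$, for $i\neq j$ in $I$, and with
relations
\[ [t_{ij},t_{kl}]=0,\qquad[t_{ij},t_{ik}+t_{jk}]=0
   \qquad(i,j,k,l\text{ distinct}). \]
It is the associated graded Lie algebra of the pure braid group~\cite{Ko}. The
group $\exp\ft_I$ consists of the group-like elements of its completed enveloping
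algebra. Two series ``agree up to degree $M$'' if their difference has no terms
of degree $\leq M$.

Let $A_0,A_1,A_2$ be disjoint subsets of $I$. For $f$ in $\ft_{012}$ or in
$\exp\ft_{012}$, we write $f^{A_0,A_1,A_2}$ for the image of $f$ under the
homomorphism $t_{rs}\mapsto\sum_{i\in A_r,\,j\in A_s}t_{ij}$. For example,
$(t_{01})^{02,1,3}=t_{01}+t_{12}$.

Let $\lie(x,y)$ be the completed free Lie algebra on $x$ and $y$. We will use the
following standard properties.
\begin{itemize}
\item[(L1)] $f^{A_0,A_1,A_2}$ commutes with $t_{ij}$ whenever $i$ and $j$ lie in
  the same $A_r$.
\item[(L2)] The sum $c_I$ of all the generators is central in $\ft_I$. The
  algebra $\ft_{012}$ is the direct sum of $\bbK c_{012}$ and of the free Lie
  algebra on any two of its three generators.
\item[(L3)] If $\varphi\in\lie(x,y)$ has no linear term, and $w$ commutes with
  $u$ and $v$, then $\varphi(u+\alpha w,v+\beta w)=\varphi(u,v)$ for all
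  $\alpha,\beta\in\bbK$.
\end{itemize}

The graded counterpart of $\aB_n$ is $G_n:=\exp\ft_{01\dots n}\rtimes S_n$, where
$\pi t_{ij}\pi^{-1}=t_{\pi i,\pi j}$ and permutations fix $0$. Let
$s_i=(i,i+1)$. The map $\iota\colon G_n\to G_{n+1}$ is the inclusion, and
$d\colon G_n\to G_{n+1}$ is given, for $i,j\geq1$, by
\[ t_{0j}\mapsto t_{0,j+1}+t_{1,j+1},\qquad t_{ij}\mapsto t_{i+1,j+1},\qquad
   s_i\mapsto s_{i+1}. \]

\subsection{Expansions and Braidors}\label{subsec:expansions}
The groups $\aB_n$ together with $\iota$ and $d$ form an algebraic structure in
the sense of Bar-Natan and Dancso~\cite[Section~4]{BND}. For this structure their
general notion of a homomorphic expansion, in its group-like version, reads as
follows.

\begin{definition}
A ``homomorphic expansion'' for annular braids is a family of homomorphisms
$Z\colon\aB_n\to G_n$ which preserve underlying permutations, commute with
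$\iota$ and $d$, and take the standard pure braid linking strands $i$ and $j$ to
$1+t_{ij}+(\text{higher degrees})$. We denote the set of these by $\calE$.
\end{definition}

\begin{proposition}[Compare with \cite{En}]\label{prop:equations}
The formula $Z(\sigma_1)=Bs_1$ gives a bijection between $\calE$ and the set of
$B\in\exp\ft_{012}$ that satisfy the braid equation~\eqref{eq:braid} and the
``mixed equation''
\begin{equation}\label{eq:mixed}
  B^{0,1,2}\,e^{t_{02}}\,B^{0,2,1}=e^{t_{02}+t_{12}}.
\end{equation}
\end{proposition}

\begin{proof}
As $\ft_{01}$ is one-dimensional, an expansion must have
\begin{equation}\label{eq:Z}
  Z(\tau)=e^{t_{01}},\qquad
  Z(\sigma_i)=d^{i-1}(Bs_1)=B^{01\dots(i-1),\,i,\,i+1}s_i.
\end{equation}
After the permutations are moved to the right, the relation
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ becomes~\eqref{eq:braid} and
the condition $Z(d\tau)=dZ(\tau)$ becomes~\eqref{eq:mixed}.

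Conversely, suppose $B$ satisfies both equations, and define $Z$
by~\eqref{eq:Z}. The relation between $\sigma_i$ and $\sigma_{i+1}$ follows by
applying $d^{i-1}$ to the one between $\sigma_1$ and $\sigma_2$. By (L1),
$Z(\sigma_i)$ commutes with all of $G_{i-1}$, which gives the relations between
distant generators. The relation between $\tau$ and $\sigma_1$ holds
by~\eqref{eq:mixed}, since $t_{01}$ commutes with $t_{02}+t_{12}$. Compatibility
with $\iota$ and $d$ holds on generators. Finally, the degree one part
of~\eqref{eq:mixed} gives $Z(\sigma_1^2)=BB^{0,2,1}=1+t_{12}+\cdots$, and every
standard pure braid is conjugate in $\aB_n$ to $\sigma_1^2$ or to $\tau$.
\end{proof}

\begin{definition}
A ``braidor'' is a solution $B\in\exp\ft_{012}$ of~\eqref{eq:braid}
and~\eqref{eq:mixed} whose linear term is $t_{12}/2$.
\end{definition}

\subsection{Degree One}\label{subsec:degreeone}
The condition on the linear term is only a normalization, as the next lemma
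shows. For $a\in\bbK$ and $B\in\exp\ft_{012}$, set
$\gamma_aB:=e^{at_{01}}Be^{-at_{02}}$.

\begin{lemma}\label{lem:degreeone}
Let $1\leq M\leq\infty$, and let $B\in\exp\ft_{012}$ satisfy~\eqref{eq:braid} up
to degree $M$.
\begin{enumerate}
\item The linear term of $B$ is $a(t_{01}-t_{02})+\lambda t_{12}/2$ for some
  $a,\lambda\in\bbK$.
\item For every $b\in\bbK$, the element $\gamma_bB$ satisfies~\eqref{eq:braid} up
  to degree $M$. If $B$ satisfies~\eqref{eq:mixed}, so does $\gamma_bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the linear term is $\alpha t_{01}+\beta t_{02}+\lambda t_{12}/2$, then in
degree one the left side of~\eqref{eq:braid} minus the right side is
\[ (-\alpha t_{13}-\beta t_{23})+(\alpha t_{12}+\beta t_{23})
   +(-\alpha t_{12}-\beta t_{13})=-(\alpha+\beta)t_{13}. \]
This proves (1).

For (2), recall that~\eqref{eq:braid} is the braid relation between $Bs_1$ and
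$B^{01,2,3}s_2$ in $G_3$. Conjugate both by $e^{b(t_{01}+c_{012})}$. Since
$c_{012}$ commutes with $Bs_1$, the first becomes $(\gamma_bB)s_1$. Since
$t_{01}$ commutes with $B^{01,2,3}s_2$ and with $c_{012}$, the second becomes
\[ e^{b(t_{02}+t_{12})}B^{01,2,3}e^{-b(t_{03}+t_{13})}s_2
   =(\gamma_bB)^{01,2,3}s_2. \]
Lastly, replacing $B$ by $\gamma_bB$ conjugates the left side
of~\eqref{eq:mixed} by $e^{bt_{01}}$, which commutes with the right side.
\end{proof}

\section{Associators}\label{sec:associators}

\summary{In~\ref{subsec:Drinfeld} we state the results of Drinfel'd that we need.
In~\ref{subsec:easy} we check the known direction of Theorem~\ref{thm:main}, and
record a formula that recovers an associator from its braidor.}

\subsection{What We Need from Drinfel'd}\label{subsec:Drinfeld}
We order products as in~\cite{BN}, so our associators are the inverses of those
in~\cite{Dr}.

\begin{definition}
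Let $\lambda\in\bbK$. A ``$\lambda$-associator'' is an element
$\Phi\in\exp\ft_{012}$ with no linear term, such that $\Phi^{2,1,0}=\Phi^{-1}$
and
\begin{align}
  \Phi^{0,1,2}\Phi^{0,12,3}\Phi^{1,2,3}&=\Phi^{01,2,3}\Phi^{0,1,23},
    \label{eq:pentagon}\\
  e^{\pm\lambda(t_{02}+t_{12})/2}&=\Phi^{0,1,2}e^{\pm\lambda t_{12}/2}
    (\Phi^{0,2,1})^{-1}e^{\pm\lambda t_{02}/2}\Phi^{2,0,1}.\label{eq:hexagon}
\end{align}
An ``associator'' is a $1$-associator.
\end{definition}

\begin{definition}
The space $\grt_1$ consists of those $\varphi\in\lie(x,y)$ with no linear term
for which
\begin{gather}
  \varphi(x,y)+\varphi(y,x)=0,\label{eq:two}\\
  \varphi(x,y)+\varphi(y,z)+\varphi(z,x)=0\qquad\text{where }z=-x-y,
    \label{eq:three}
\end{gather}
and for which, in $\ft_{0123}$,
\begin{multline}\label{eq:five}
  \varphi(t_{01},t_{12})+\varphi(t_{01}+t_{02},t_{13}+t_{23})
  +\varphi(t_{12},t_{23})\\
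  -\varphi(t_{02}+t_{12},t_{23})-\varphi(t_{01},t_{12}+t_{13})=0.
\end{multline}
\end{definition}

\begin{fact}[Drinfel'd {\cite[\S5]{Dr}}]\label{fact:Drinfeld}
For every $\lambda\in\bbK$ there is a $\lambda$-associator. If $\Phi$ is one, and
$\varphi\in\grt_1$ is homogeneous of degree $m$, then there is a
$\lambda$-associator that agrees with $\Phi+\varphi(t_{01},t_{12})$ up to degree
$m$.
\end{fact}

The second statement holds because $\grt_1$ is the Lie algebra of the
pro-unipotent group $\GRT_1$, which acts on the set of $\lambda$-associators.
(Drinfel'd's definition of $\grt_1$ has a fourth equation, which he shows to
follow from the three above.)

\subsection{From Associators to Braidors}\label{subsec:easy}
For a $\lambda$-associator $\Phi$, set
\[ B_\Phi:=\Phi^{0,1,2}e^{\lambda t_{12}/2}(\Phi^{0,2,1})^{-1}. \]
Thus the right side of~\eqref{eq:answer} is $\gamma_aB_\Phi$. The positive
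hexagon and the identity $(\Phi^{2,0,1})^{-1}=\Phi^{1,0,2}$ give a second
formula, in which $\Phi$ appears only once:
\begin{equation}\label{eq:once}
  B_\Phi=e^{\lambda(t_{02}+t_{12})/2}\,\Phi^{1,0,2}\,e^{-\lambda t_{02}/2}.
\end{equation}

\begin{proposition}[Compare with \cite{En,EE}]\label{prop:easy}
$B_\Phi$ satisfies the braid equation. If $\lambda=1$, it is a braidor.
\end{proposition}

\begin{proof}
Write $B=B_\Phi$ and $r_{ij}=e^{\lambda t_{ij}/2}$. For $\{i,j,k\}=\{1,2,3\}$ put
$\Omega_{ijk}=\Phi^{0,i,j}\Phi^{0,ij,k}$. The pentagon says that
$\Omega_{ijk}\Phi^{i,j,k}=\Phi^{0i,j,k}\Phi^{0,i,jk}$. Together with (L1), this
gives
\[ B^{0,i,j}=\Omega_{ijk}\,r_{ij}\,\Omega_{jik}^{-1},\qquad
   B^{0i,j,k}=\Omega_{ijk}\,B^{i,j,k}\,\Omega_{ikj}^{-1}. \]
Substitute these into~\eqref{eq:braid}. The inner $\Omega$'s cancel, and both
sides begin with $\Omega_{123}$ and end with $\Omega_{321}^{-1}$. It remains to
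show that
\[ r_{12}B^{2,1,3}r_{23}=B^{1,2,3}r_{13}B^{3,1,2}. \]
Let $q=e^{\lambda(t_{13}+t_{23})/2}$, which commutes with $r_{12}$. By the
positive hexagon, $B^{2,1,3}r_{23}=q(\Phi^{3,2,1})^{-1}$ and
$B^{1,2,3}r_{13}=q(\Phi^{3,1,2})^{-1}$. By definition,
$B^{3,1,2}=\Phi^{3,1,2}r_{12}(\Phi^{3,2,1})^{-1}$. So both sides are equal to
$q\,r_{12}(\Phi^{3,2,1})^{-1}$.

The negative hexagon can be rewritten as
$B^{0,2,1}=e^{-\lambda t_{02}/2}\Phi^{2,0,1}e^{\lambda(t_{02}+t_{12})/2}$. For
$\lambda=1$, this and~\eqref{eq:once} give~\eqref{eq:mixed}.
\end{proof}

\section{The Linearized Braid Equation}\label{sec:linear}

\summary{We show that above degree one, the solutions of the linearized braid
equation are exactly the elements of $\grt_1$. In~\ref{subsec:delete} we
obtain~\eqref{eq:two} and~\eqref{eq:three} by deleting the pole.
In~\ref{subsec:infinity} we add a strand at infinity and find that the equation
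compares two pentagons. In~\ref{subsec:symmetry} we conclude that each of the two
vanishes.}

For $\psi\in\ft_{012}$, define an element of $\ft_{0123}$ by
\[ \partial\psi:=\psi^{0,1,2}+\psi^{02,1,3}+\psi^{0,2,3}
   -\psi^{01,2,3}-\psi^{0,1,3}-\psi^{03,1,2}. \]
In this section $\psi$ is homogeneous of degree at least $2$. By (L2) we can
write $\psi=\varphi(t_{01},t_{02})$ for a unique $\varphi\in\lie(x,y)$.

\begin{theorem}\label{thm:linear}
$\partial\psi=0$ if and only if $\varphi\in\grt_1$.
\end{theorem}

\subsection{Deleting the Pole}\label{subsec:delete}

\begin{lemma}\label{lem:delete}
If $\partial\psi=0$, then $\varphi$ satisfies~\eqref{eq:two}
and~\eqref{eq:three}.
\end{lemma}

\begin{proof}
Apply the homomorphism $\ft_{0123}\to\lie(x,y)$ that kills every $t_{0j}$ and
sends $t_{12},t_{23},t_{13}$ to $x$, $y$ and $z=-x-y$ respectively. The three
terms of the form $\psi^{0,i,j}$ vanish, and the other three give
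\[ \varphi(x,y)=\varphi(x,z)+\varphi(z,y). \]
There is an automorphism of $\lie(x,y)$ that fixes $x$ and exchanges $y$ and $z$.
It turns this equation into
\[ \varphi(x,z)=\varphi(x,y)+\varphi(y,z). \]
Adding the two equations gives $\varphi(z,y)+\varphi(y,z)=0$. As $y$ and $z$ are
free generators, this is~\eqref{eq:two}. Given~\eqref{eq:two}, the first equation
is~\eqref{eq:three}.
\end{proof}

Thus either side of Theorem~\ref{thm:linear} implies~\eqref{eq:two}
and~\eqref{eq:three}. We assume both for the rest of this section.

\subsection{A Strand at Infinity}\label{subsec:infinity}
Let $\fp:=\ft_{0123}/\bbK c_{0123}$. The projection to $\fp$ is injective in
degrees $\geq2$, so it is enough to work in $\fp$. For $i\leq3$ put
\[ t_{i4}=t_{4i}:=-\sum_{j\leq3,\ j\neq i}t_{ij}. \]
Then $\fp$ is the Lie algebra of five strands on a sphere~\cite{Ih}. It has the
presentation with generators $t_{ij}=t_{ji}$, for $i\neq j$ in $\{0,\dots,4\}$,
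and with relations
\[ \sum_{j\neq i}t_{ij}=0\quad\text{for each }i,\qquad
   [t_{ij},t_{kl}]=0\quad\text{for distinct }i,j,k,l. \]
In particular, $S_5$ acts on $\fp$ by permuting the labels.

From here on, $i,j,k,l,m$ stand for the five labels in some order. Adding the
linear relations for $i,j,k$ and subtracting those for $l,m$ gives
\begin{equation}\label{eq:complement}
  t_{ij}+t_{jk}+t_{ki}=t_{lm}.
\end{equation}
Define
\begin{align*}
  \br{ijk}&:=\varphi(t_{ij},t_{jk}),\\
  P(ijklm)&:=\br{ijk}+\br{jkl}+\br{klm}+\br{lmi}+\br{mij}.
\end{align*}
The right side of~\eqref{eq:complement} commutes with each term on the left. So
by (L3), equations~\eqref{eq:two} and~\eqref{eq:three} give
\begin{equation}\label{eq:rules}
  \br{kji}=-\br{ijk},\qquad\br{ijk}+\br{jki}+\br{kij}=0.
\end{equation}

\begin{lemma}\label{lem:pentagons}
In $\fp$, the left side of~\eqref{eq:five} is $P(01234)$, and
\begin{equation}\label{eq:key}
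  \partial\psi=P(03412)-P(03421).
\end{equation}
\end{lemma}

\begin{proof}
The first and third terms of~\eqref{eq:five} are $\br{012}$ and $\br{123}$.
By~\eqref{eq:complement}, (L3) and~\eqref{eq:rules}, the other three are
\begin{align*}
  \varphi(t_{01}+t_{02},t_{13}+t_{23})
    &=\varphi(t_{34}-t_{12},t_{04}-t_{12})=\br{340},\\
  -\varphi(t_{02}+t_{12},t_{23})&=-\varphi(t_{34}-t_{01},t_{23})=\br{234},\\
  -\varphi(t_{01},t_{12}+t_{13})&=-\varphi(t_{01},t_{04}-t_{23})=\br{401}.
\end{align*}
This proves the first claim.

Now let $\{i,j,k\}=\{1,2,3\}$. Then $\psi^{0,i,j}=\br{i0j}$, and
\[ \psi^{0k,i,j}=\varphi(t_{0i}+t_{ki},t_{0j}+t_{kj})
   =\varphi(t_{j4}-t_{0k},t_{i4}-t_{0k})=\br{j4i}. \]
Therefore
\[ \partial\psi=\br{102}+\br{341}+\br{203}-\br{342}-\br{103}-\br{241}. \]
On the other hand,
\begin{align*}
  P(03412)&=\br{034}+\br{341}+\br{412}+\br{120}+\br{203},\\
  P(03421)&=\br{034}+\br{342}+\br{421}+\br{210}+\br{103}.
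\end{align*}
Subtract the second line from the first. By~\eqref{eq:rules},
\[ \br{412}-\br{421}=\br{412}+\br{124}=-\br{241},\qquad
   \br{120}-\br{210}=\br{120}+\br{012}=\br{102}, \]
and~\eqref{eq:key} follows.
\end{proof}

\subsection{Too Much Symmetry}\label{subsec:symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
A permutation $\pi\in S_5$, acting on $\fp$, takes $P(ijklm)$ to
$P(\pi i\,\pi j\,\pi k\,\pi l\,\pi m)$. If $\varphi\in\grt_1$ then $P(01234)=0$.
Hence all the $P$'s vanish, and $\partial\psi=0$ by~\eqref{eq:key}.

Conversely, suppose $\partial\psi=0$. Applying all elements of $S_5$
to~\eqref{eq:key}, we find that
\[ P(ijklm)=P(ijkml) \]
for every ordering of the labels. By its definition, $P$ also satisfies
\[ P(ijklm)=P(jklmi). \]
The transposition of the last two positions and the cyclic shift generate all
permutations of the five positions. So $P(ijklm)$ does not depend on the order of
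its arguments. But the first rule in~\eqref{eq:rules}, applied to each of the
five terms, gives
\[ P(43210)=-P(01234). \]
Hence $2P(01234)=0$. By Lemma~\ref{lem:pentagons}, $\varphi$
satisfies~\eqref{eq:five}, and so $\varphi\in\grt_1$.
\end{proof}

\section{Braidors and Their Symmetries}\label{sec:proof}

\summary{In~\ref{subsec:induction} we lift Theorem~\ref{thm:linear} to the
non-linear equation. In~\ref{subsec:corollaries} we read off the consequences for
braidors, and in~\ref{subsec:GT} we determine the annular
Grothendieck--Teichm\"uller groups.}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:induction}
Every $\gamma_aB_\Phi$ satisfies~\eqref{eq:braid}, by
Proposition~\ref{prop:easy} and Lemma~\ref{lem:degreeone}. Its linear term
determines $a$ and $\lambda$, and then~\eqref{eq:once} determines $\Phi$.

Now let $B\in\exp\ft_{012}$ satisfy~\eqref{eq:braid} up to degree $M$, where
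$1\leq M\leq\infty$. By Lemma~\ref{lem:degreeone}, after replacing $B$ by
$\gamma_{-a}B$ we may assume that its linear term is $\lambda t_{12}/2$. We claim
that for every finite $m$ with $1\leq m\leq M$ there is a $\lambda$-associator
$\Phi_m$ such that $B$ and $B_{\Phi_m}$ agree up to degree $m$.

For $m=1$ any $\lambda$-associator will do, and one exists by
Fact~\ref{fact:Drinfeld}. Let $m\geq2$ and suppose $\Phi_{m-1}$ has been found.
The elements $B$ and $B_{\Phi_{m-1}}$ are group-like and agree below degree $m$.
So the degree $m$ part $\psi$ of their difference is also the degree $m$ part of
$\log B-\log B_{\Phi_{m-1}}$, and it lies in $\ft_{012}$. Both elements
satisfy~\eqref{eq:braid} in degree $m$. When we subtract the two equations, every
term that involves only lower degree parts cancels, and what is left is
$\partial\psi=0$.

By Theorem~\ref{thm:linear}, $\psi=\varphi(t_{01},t_{02})$ with
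$\varphi\in\grt_1$. By Fact~\ref{fact:Drinfeld} there is a $\lambda$-associator
$\Phi_m$ that agrees with $\Phi_{m-1}+\varphi(t_{01},t_{12})$ up to degree $m$.
By~\eqref{eq:once}, up to degree $m$,
\[ B_{\Phi_m}=B_{\Phi_{m-1}}+\varphi(t_{01},t_{12})^{1,0,2}
   =B_{\Phi_{m-1}}+\varphi(t_{01},t_{02})=B. \]
This proves the claim.

If $M$ is finite, then $B_{\Phi_M}$ is an exact solution that agrees with $B$ up
to degree $M$. If $M=\infty$, note that $\Phi_m$ and $\Phi_{m-1}$ agree below
degree $m$. So the $\Phi_m$ converge to a $\lambda$-associator $\Phi$, and
$B=B_\Phi$. \qed

\subsection{The Bijection and the Extension Property}\label{subsec:corollaries}

\begin{corollary}\label{cor:bijection}
The map $\Phi\mapsto B_\Phi$ is a bijection from associators to braidors. Its
inverse is given by
\[ \Phi^{1,0,2}=e^{-(t_{02}+t_{12})/2}\,B\,e^{t_{02}/2}. \]
Also, $(a,\Phi)\mapsto\gamma_aB_\Phi$ gives a bijection
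$\bbK\times\{\text{associators}\}\to\calE$.
\end{corollary}

\begin{proof}
For a solution of~\eqref{eq:braid}, the degree one part of~\eqref{eq:mixed} says
that $\lambda=1$. Conversely, when $\lambda=1$ the element $\gamma_aB_\Phi$
satisfies~\eqref{eq:mixed}, by Proposition~\ref{prop:easy} and
Lemma~\ref{lem:degreeone}. Now use Theorem~\ref{thm:main},
Proposition~\ref{prop:equations} and~\eqref{eq:once}.
\end{proof}

\begin{corollary}\label{cor:extend}
Braidors can be constructed degree by degree, and no choice ever needs to be
revised. That is, if $B\in\exp\ft_{012}$ has linear term $t_{12}/2$ and
satisfies~\eqref{eq:braid} up to degree $M\geq1$, then $B$ agrees up to degree
$M$ with a braidor.
\end{corollary}

\begin{proof}
The exact solution provided by Theorem~\ref{thm:main} has $a=0$ and $\lambda=1$.
\end{proof}

\begin{remark}
The mixed equation was not used in the proof of Theorem~\ref{thm:main}. So we
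also recover the theorem of Ens that a braidor is defined by a single equation.
\end{remark}

\subsection{The Annular Grothendieck--Teichm\"uller Groups}\label{subsec:GT}
Let $\widehat{\aB}_n$ be the group obtained from $\aB_n$ by replacing its pure
subgroup with the pro-unipotent completion over $\bbK$. Let $\GT_a$ be the group
of families of automorphisms of the pro-algebraic groups $\widehat{\aB}_n$ that
preserve underlying permutations, commute with $\iota$ and $d$, and fix $\tau$.
Define $\GRT_a$ in the same way, with $G_n$ and $e^{t_{01}}$ in place of
$\widehat{\aB}_n$ and $\tau$.

An expansion induces an isomorphism on associated graded Lie algebras, so it
extends to isomorphisms $\widehat{\aB}_n\to G_n$. Conversely, consider a family
of isomorphisms that preserves permutations, commutes with $\iota$ and $d$, and
takes $\tau$ to $e^{t_{01}}$. Its value on $\sigma_1$ satisfies~\eqref{eq:braid}
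and~\eqref{eq:mixed}, so it comes from an expansion. Hence each of $\GT_a$ and
$\GRT_a$ acts simply transitively on $\calE$.

We need the corresponding picture for parenthesized braids.

\begin{fact}[{\cite{Dr,BN}}]\label{fact:torsor}
Associators correspond to the structure-preserving isomorphisms from completed
parenthesized braids to parenthesized chord diagrams that take a crossing to the
exponential of half a chord times a transposition. The pro-unipotent groups
$\GT_1$ and $\GRT_1$ act by structure-preserving automorphisms on the source and
on the target respectively, trivially on two strands. Each acts simply
transitively on the set of associators.
\end{fact}

The structure in question includes underlying permutations, the doubling of a
strand, and the addition of a strand on the right. The parenthesizations
$(\cdots((01)2)\cdots)n$ are closed under doubling the first strand and under
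adding a strand on the right. So restriction to them gives homomorphisms
\[ \GT_1\to\GT_a,\qquad\GRT_1\to\GRT_a. \]
The same restriction takes the isomorphism defined by $\Phi$ to the expansion
defined by $B_\Phi$. Thus $\Phi\mapsto B_\Phi$ is equivariant for both actions.

There is one more family of symmetries. Let $\theta_k=\tau\cdot d\tau\cdots
d^{k-1}\tau$ be the full twist of strands $0,\dots,k$. Its graded counterpart is
\[ T_k:=c_{01\dots k}=t_{01}+d(t_{01})+\dots+d^{k-1}(t_{01}). \]
The $T_k$ commute with each other, and $Z(\theta_k)=e^{T_k}$ for every
$Z\in\calE$. Let $\Gamma_b$ be conjugation by $e^{b(T_1+\dots+T_n)}$ on $G_n$.

\begin{lemma}\label{lem:central}
The $\Gamma_b$ form a central one-parameter subgroup of $\GRT_a$, which acts on
$\calE$ by $B\mapsto\gamma_bB$. The same holds in $\GT_a$ for conjugation by
$(\theta_1\cdots\theta_n)^b$.
\end{lemma}

\begin{proof}
$\Gamma_b$ fixes $t_{01}$. It commutes with $\iota$ because $T_{n+1}$ is central
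in $G_{n+1}$. It commutes with $d$ because $d(T_k)=T_{k+1}-t_{01}$, and
$T_1=t_{01}$ commutes with the image of $d$. Every element of $\GRT_a$ fixes
$t_{01}$ and commutes with $d$, so it fixes every $T_k$, and therefore it
commutes with $\Gamma_b$. In $G_2$ we have
$\Gamma_b(Bs_1)=e^{bt_{01}}Bs_1e^{-bt_{01}}=(\gamma_bB)s_1$. For the last
statement, note that conjugation by $(\theta_1\cdots\theta_n)^b$ equals
$Z^{-1}\Gamma_bZ$ for every $Z\in\calE$.
\end{proof}

\begin{theorem}\label{thm:GT}
The homomorphisms
\[ \bbK\times\GRT_1\to\GRT_a\qquad\text{and}\qquad\bbK\times\GT_1\to\GT_a \]
given by Lemma~\ref{lem:central} and by restriction are isomorphisms. The
subgroups of $\GRT_a$ and $\GT_a$ that preserve the linear term of $B$, and so
take braidors to braidors, are exactly $\GRT_1$ and $\GT_1$.
\end{theorem}

\begin{proof}
Fix an associator $\Phi$, and consider the composition
\[ \bbK\times\GRT_1\longrightarrow\GRT_a\longrightarrow\calE, \]
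where the second arrow is the action on $B_\Phi$. That arrow is a bijection. The
composition is $(b,g)\mapsto\gamma_bB_{g\cdot\Phi}$, which is a bijection by
Fact~\ref{fact:torsor} and Corollary~\ref{cor:bijection}. Hence the first arrow
is a bijection too. The pair $(b,g)$ changes the linear term of $B$ by
$b(t_{01}-t_{02})$, which gives the second statement. The proof for $\GT_a$ is
identical.
\end{proof}

\section{Odds and Ends}

\subsection{Braidors to Degree 3}
The space $\grt_1$ vanishes in degree $2$, and in degree $3$ it is spanned by
$\varphi_3=[x,[x,y]]-[y,[y,x]]$. In our conventions every associator has the form
\[ \log\Phi=-\frac1{24}[t_{01},t_{12}]+s\,\varphi_3(t_{01},t_{12})
   +(\text{degrees}\geq4), \]
and every $s\in\bbK$ occurs. So up to degree $3$ the braidors are given by
\[ \log B=\frac12t_{12}-\frac1{12}[t_{01},t_{12}]
   +s\,\varphi_3(t_{01},t_{02}),\qquad s\in\bbK. \]

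\subsection{How Many Braidors Are There?}
By Theorem~\ref{thm:linear} and Corollary~\ref{cor:extend}, the number of free
parameters in degree $m\geq2$ of a braidor is the dimension of the degree $m$
part of $\grt_1$. A recent preprint of OpenAI~\cite{OAI} (see also
Willwacher~\cite{Wi}) proves the Deligne--Drinfel'd conjecture, that $\grt_1$ is
a free Lie algebra with one generator in each odd degree $\geq3$. Together with
our results this determines the number of parameters in every degree. None of our
proofs depends on~\cite{OAI}.

\subsection{Kashiwara--Vergne}
Alekseev and Torossian~\cite{AT} construct a solution of the Kashiwara--Vergne
equations from any associator. By Corollary~\ref{cor:bijection}, any braidor
gives one as well. Our results do not decide whether every solution of those
equations arises in this way.

\section{Glossary of Notation}

\begin{center}\small
\begin{tabular}{lll}
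$\gamma_a$ & $B\mapsto e^{at_{01}}Be^{-at_{02}}$ & \ref{subsec:degreeone}\\
$\Gamma_b$ & the corresponding element of $\GRT_a$ & \ref{subsec:GT}\\
$\theta_k$, $T_k$ & a full twist and its graded counterpart & \ref{subsec:GT}\\
$\iota$, $d$ & adding a strand, doubling the pole & \ref{subsec:braids}\\
$\sigma_i$, $\tau$ & generators of $\aB_n$ & \ref{subsec:braids}\\
$\Phi$ & a $\lambda$-associator & \ref{subsec:Drinfeld}\\
$\aB_n$ & the annular braid group & \ref{subsec:braids}\\
$B_\Phi$ & the solution made from $\Phi$ & \ref{subsec:easy}\\
$c_I$ & the sum of the generators of $\ft_I$ & \ref{subsec:chords}\\
$\calE$ & the set of homomorphic expansions & \ref{subsec:expansions}\\
$G_n$ & $\exp\ft_{01\dots n}\rtimes S_n$ & \ref{subsec:chords}\\
$\fp$ & chord diagrams for five strands on a sphere & \ref{subsec:infinity}\\
$P(ijklm)$ & the error in a linearized pentagon & \ref{subsec:infinity}\\
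$\ft_I$ & horizontal chord diagrams on $I$ & \ref{subsec:chords}\\
$\br{ijk}$ & $\varphi(t_{ij},t_{jk})$ & \ref{subsec:infinity}\\
$\partial$ & the linearized braid equation & \ref{sec:linear}
\end{tabular}
\end{center}

\end{document}
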